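\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumitem,hyperref}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\AW}{\mathcal{AW}}
\newcommand{\Law}{\mathscr L}
\newcommand{\Ad}{\mathscr A}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cplbc}{\mathrm{Cpl}_{\mathrm{bc}}}
\newcommand{\fp}[1]{{\mathbb #1}}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
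\renewcommand{\P}{\mathbb P}

\title[The Wasserstein space under exact bicausality]{The Wasserstein space of stochastic processes under exact bicausality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In finite discrete time, Bartl, Beiglb\"ock and Pammer showed that completing the laws of stochastic processes in the adapted Wasserstein distance yields the space of filtered processes. In continuous time this is known for a weaker distance, which tolerates small violations of causality. We prove it for the bicausal distance itself. The theorem holds for c\`adl\`ag paths, and we characterize the linear path spaces, over an arbitrary set of real times, on which it holds. For the $\alpha$-H\"older distance between continuous paths it holds if and only if $\alpha\le 1/2$.

We also determine when Markov laws suffice. For continuous paths in $\R^d$, homogeneous Markov laws are always dense, strong Markov laws are dense if and only if $d\ge2$, and homogeneous strong Markov laws are dense if and only if $d\ge 3$.
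\end{abstract}

\maketitle

\section{Overview}

A filtration is a record of what is known, and the path of a process is one medium in which such a record can be kept. Whether laws on a path space approximate processes with arbitrary filtrations is therefore a question of coding: can all available information be written, without delay, into a small perturbation of the path? This article shows how the answer depends on the path space, on the distance between paths, and on the dimension.

\subsection{The known completion theorems}

Let $T\subseteq\R$ be a set of times and let $(\X,\rho)$ be a space of paths indexed by $T$. A \emph{filtered process} $\fp X$ consists of a filtered probability space and an adapted random path $X$. For $p\in[1,\infty]$ the \emph{adapted Wasserstein distance} is
\begin{equation}\label{eq:AW}
\AW_p(\fp X,\fp Y):=\inf_{\pi\in\cplbc(\fp X,\fp Y)}\|\rho(X,Y)\|_{L^p(\pi)},
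\end{equation}
where $\cplbc$ denotes the bicausal couplings. Identifying processes at distance zero gives a set $\FP$, and $\FP_p$ is the subset on which $\rho(0,X)\in L^p$. A law on $\X$, equipped with its canonical filtration, is a filtered process, so that $\Pc(\X)\subseteq\FP$ and $\Pc_p(\X)\subseteq\FP_p$. Precise definitions are in Section \ref{sec:notation}.

The main theorem of Bartl, Beiglb\"ock and Pammer \cite{BBP} says that $\FP_p$ is the completion of $\Pc_p(\X)$ when $T=\{1,\dots,N\}$ and $\X=\R^N$. They extend this to $T=\N$, and in their Appendix C they predict, without proof, that the description of the completion and the geodesic property persist for \eqref{eq:AW} in continuous time.

To our knowledge, the strongest result in this direction is due to Bartl, Beiglb\"ock, Pammer, Schrott and Zhang \cite{BBPSZ}. They prove the completion theorem on $T=[0,1]$ for a \emph{relaxed} distance, in which a coupling may look ahead by a time $\varepsilon$ at a price $\varepsilon$. The distance \eqref{eq:AW}, which they call \emph{strict}, dominates the relaxed one and induces a much finer topology. It is not separable, and neither random walks nor any other finitely supported laws approximate Brownian motion in it \cite{BBPSZ,HY}. Denseness for \eqref{eq:AW} thus cannot be obtained by discretization.

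\subsection{Filtered processes as the completion of $\Pc_p(\X)$}

We write $\Cc:=C([0,1];\R^d)$ and $\Dc:=D([0,1];\R^d)$. Apart from $\Dc$, most path spaces in use are of the following kind.

\begin{definition}\label{def:linear}
Put $T^\circ:=\{t\in T:t<\sup T\}$. A \emph{linear path space} is a separable Fr\'echet space $\X$, with a compatible translation invariant metric $\rho$ and a decreasing family $(\Nc_t)_{t\in T}$ of closed subspaces, such that $\bigcap_t\Nc_t=\{0\}$ and $\Nc_t\ne\{0\}$ for $t\in T^\circ$. We think of $\Nc_t$ as the paths vanishing up to time $t$, and of the quotient map $q_t\colon\X\to\X/\Nc_t$ as the restriction of a path to its past.

Let $\Nc_{t-}:=\bigcap_{s<t}\Nc_s$, the empty intersection being $\X$. A time $t\in T^\circ$ is \emph{silent} if $\Nc_{t-}=\Nc_u$ for some $u>t$, or if $t$ is isolated from the right in $T$ and $\Nc_{t-}=\Nc_t$.
\end{definition}

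In words, a time is silent if paths have no freedom at that time or immediately after it. This turns out to be the only obstruction.

\begin{theorem}\label{thm:main}
Let $p\in[1,\infty]$. In both of the following cases $\AW_p$ is a complete metric on $\FP_p$.
\begin{enumerate}[label=(\roman*)]
\item Let $\X$ be a linear path space over any $T\subseteq\R$. Then $(\FP_p,\AW_p)$ is the completion of $(\Pc_p(\X),\AW_p)$ if and only if no time is silent.
\item Let $\X=\Dc$, with the uniform or the Skorokhod metric. Then $(\FP_p,\AW_p)$ is the completion of $(\Pc_p(\X),\AW_p)$.
\end{enumerate}
If $\rho$ is given by a norm, then $\FP_p$ is moreover a geodesic space.
\end{theorem}

There are no silent times in $\R^N$ and $\R^{\N}$, which are the cases treated in \cite{BBP}. Nor are there any in $\R^{\Z}$, $\Cc$, $C(\R)$, $C^k[0,1]$, or in $L^q[0,1]$ and $W^{k,q}[0,1]$ for $1\le q<\infty$. Part (ii) implies denseness for the relaxed distance built from the same path metric.

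The proof gives more than denseness. On a linear path space without silent times, a \emph{generic} adapted process generates the entire filtration (Theorem \ref{thm:generic}).

\subsection{Markov processes and the role of the dimension}

In finite discrete time, Markov chains are dense \cite{BBP}. In continuous time there are several Markov properties, and they behave differently. Let $X$ be the coordinate process on $\Cc$ or $\Dc$ and let $\B_t:=\sigma(X_s:s\le t)$. We call a law $\mu$ \emph{Markov} if there are Borel kernels $P_u$, $u>0$, such that
\begin{equation}\label{eq:markov}
\mu(X_{\tau+u}\in\cdot\mid\B_\tau)=P_u(\tau,X_\tau;\cdot)\quad\text{a.s.\ on }\{\tau+u\le1\}
\end{equation}
for every constant time $\tau$. It is \emph{strong Markov} if one family of kernels works for all $(\B_t)$-stopping times $\tau\le1$. In either case we add the word \emph{homogeneous} if $P_u(t,x;\cdot)$ can be taken independent of $t$.

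\begin{theorem}\label{thm:markov}
Let $p\in[1,\infty]$ and let $\rho$ be the uniform metric.
\begin{enumerate}[label=(\roman*)]
\item On $\Dc$, the homogeneous strong Markov laws are dense in $\FP_p$ for every $d$.
\item On $\Cc$, the homogeneous Markov laws are dense in $\FP_p$ for every $d$.
\item On $\Cc$, the strong Markov laws are dense in $\FP_p$ if and only if $d\ge2$.
\item On $\Cc$, the homogeneous strong Markov laws are dense in $\FP_p$ if and only if $d\ge3$.
\end{enumerate}
\end{theorem}

Hence the space of all continuous filtered processes in $\R^3$ is already the completion of the homogeneous strong Markov laws. The reason is an embedding theorem: the predictable $\sigma$-algebra is generated by a generic continuous adapted process in $\R^3$ (Theorem \ref{thm:embedding}). In the excluded dimensions, denseness fails even for the weak topology. The same thresholds therefore apply to the relaxed distance of \cite{BBPSZ}.

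\subsection{Martingales and stronger distances between paths}

For a semimartingale, the information can be stored in the volatility, with no change to the drift. This gives a completion theorem for martingales.

\begin{theorem}\label{thm:mart}
Let $p\in[1,\infty)$ and let $\X$ be $\Cc$ or $\Dc$ with the uniform metric. The set of martingales in $\FP_p$ is the completion of the set of martingale laws in $\Pc_p(\X)$.
\end{theorem}

On $\Cc$ one also uses distances which may be infinite, most prominently the Cameron--Martin distance \cite{La}. For $h\in\Cc$ and $\alpha\in(0,1]$ put
\[
\|h\|_\alpha:=|h_0|+\sup_{s<t}\frac{|h_t-h_s|}{(t-s)^\alpha},\qquad
\|h\|_{\rm CM}:=|h_0|+\|\dot h\|_{L^2[0,1]},
\]
where $\|h\|_{\rm CM}=\infty$ unless $h$ is absolutely continuous. For $\rho(x,y)=\|x-y\|_\alpha$ or $\|x-y\|_{\rm CM}$, the distance $\AW_p$ is a complete $[0,\infty]$-valued metric on $\FP$. Here the completion theorem has a sharp limit.

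\begin{theorem}\label{thm:holder}
Let $p\in[1,\infty]$. For the $\alpha$-H\"older distance on $\Cc$, the space $(\FP,\AW_p)$ is the completion of $(\Pc(\Cc),\AW_p)$ if and only if $\alpha\le1/2$. For the Cameron--Martin distance, $\Pc(\Cc)$ is not dense in $\FP$.
\end{theorem}

This is consistent with Theorem \ref{thm:main}, because the paths may now be much rougher than the admissible perturbations.

\subsection{Remarks on related literature}

The closest works are \cite{BBP} and \cite{BBPSZ}; the latter builds on \cite{BPSZ}. Exactly bicausal transport in continuous time is studied, for various costs, in \cite{La,BNT,BBBE,JL}, among others. Basic properties of \eqref{eq:AW} on $[0,1]$ are discussed in an appendix of \cite{BBPSZ}. Jiang and Lim \cite{JL} prove the gluing lemma for two couplings and the existence of optimizers on standard Borel spaces, and the formula for geodesics is that of \cite{BBP}. Section \ref{sec:space} adapts these arguments to our setting, and we claim no novelty for it. The contribution of this article lies in the denseness results and their converses.

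Several ideas come from elsewhere. Hiding information in small displacements of the state underlies the discrete time theorem of \cite{BBP}. Coding a separable filtration by one real process is classical; we recall it from Dellacherie and Stricker \cite{DS}. The difficulty here is to read the code after it has been added to an arbitrary process. Knight \cite{Kn} made general processes strongly Markov by passing to their conditional laws, and we use this measure-valued process as an intermediate object. Our category arguments are modelled on Rokhlin's generator theorem \cite{Ro} and on Hurewicz's proof of the Menger--N\"obeling theorem \cite{HW}, by which one-dimensional compacta embed in $\R^3$. The obstruction in dimension one is a form of the well-known crossing argument for one-dimensional diffusions, see for instance \cite{Lo}.

\subsection{Organization of the paper}

Section \ref{sec:notation} fixes the setting, and Section \ref{sec:space} treats completeness and geodesics. Theorems \ref{thm:main} and \ref{thm:mart} are proved in Section \ref{sec:plain}, Theorem \ref{thm:markov} in Section \ref{sec:markov}, and Theorem \ref{thm:holder} in Section \ref{sec:holder}.

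\section{Notational conventions}\label{sec:notation}

We use standard facts from the general theory of processes \cite{DM} and from descriptive set theory \cite{Ke}. The unit vectors of $\R^d$ are $e_1,\dots,e_d$, and coordinates are indicated by superscripts.

\vspace{0.5em}
\emph{Filtrations:}
A filtration $(\F_t)_{t\in T}$ satisfies the \emph{usual conditions} if each $\F_t$ contains all null sets and $\F_t=\bigcap_{u>t}\F_u$ whenever $t$ is not isolated from the right. The \emph{augmentation} of a filtration is the smallest larger one with these properties. A \emph{basis} $(\Omega,\F,\P,(\F_t)_{t\in T})$ is a standard Borel probability space with a filtration which satisfies the usual conditions and generates the completion of $\F$. On a basis, each $\F_t$ is generated by the null sets and a countable family $\mathcal A_t$. We fix such families, with $\Omega\in\mathcal A_t$.

\vspace{0.5em}
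\emph{Path spaces:}
A path space is a Polish space $\X$ with a filtration $(\B_t)_{t\in T}$ generating its Borel sets and a metric $\rho$, of one of three types:
\begin{itemize}
\item a linear path space, with $\B_t:=\sigma(q_t)$;
\item $\Dc$ with the $J_1$-topology, where $\rho$ is the uniform metric or the complete Skorokhod metric of \cite[Section 12]{Bi}, which is dominated by the uniform metric;
\item $\Cc$ with the uniform topology, where $\rho$ is a H\"older or the Cameron--Martin distance.
\end{itemize}
A random path $X\colon\Omega\to\X$ is \emph{adapted} if $X^{-1}(\B_t)\subseteq\F_t$ for all $t$. We always use Borel versions of random paths, and we write $(\sigma_t(X))_t$ for the augmentation of $(X^{-1}(\B_t))_t$. In all cases the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\rho$ is complete and lower semicontinuous, and $\rho$-convergence implies convergence in $\X$.
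\item\label{P2} On a basis, an almost sure limit of adapted random paths is adapted.
\end{enumerate}
Property \ref{P2} follows from the continuity of $q_t$, except on $\Dc$. There it follows from the usual conditions and the continuity of $x\mapsto\int_s^tx_r\,dr$ and $x\mapsto x_1$.

\vspace{0.5em}
\emph{Filtered processes:}
A filtered process $\fp X=(\Omega^{\fp X},\F^{\fp X},\P^{\fp X},(\F^{\fp X}_t),X)$ is a basis with an adapted random path. Every equivalence class in \cite{BBP,BBPSZ} has a standard Borel representative, so no class is lost by restricting to bases. We identify $\mu\in\Pc(\X)$ with the \emph{plain} process given by the identity map on $(\X,\mu)$ and the augmentation of $(\B_t)$.

\vspace{0.5em}
\emph{Couplings:}
A coupling $\pi$ of $\P^{\fp X}$ and $\P^{\fp Y}$ is \emph{causal} if, for every $t$, the $\sigma$-algebras $\F^{\fp Y}_t$ and $\F^{\fp X}$ are independent given $\F^{\fp X}_t$. Equivalently,
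\begin{equation}\label{eq:causal}
\E_\pi[V\mid\F^{\fp X}]=\E_\pi[V\mid\F^{\fp X}_t]\quad\text{for all }t\in T,\ V\in L^\infty(\F^{\fp Y}_t).
\end{equation}
It is \emph{bicausal} if this also holds with $\fp X$ and $\fp Y$ exchanged. These notions involve only the bases.

\vspace{0.5em}
\emph{Morphisms:}
A measure preserving map $\phi\colon\Omega'\to\Omega$ between bases is a \emph{morphism} if
\[
\E'[U\circ\phi\mid\F'_t]=\E[U\mid\F_t]\circ\phi\quad\text{for all }t\in T,\ U\in L^\infty(\F).
\]
This is the immersion property of \cite{BY}, in the terminology of \cite{Ts}. It says that $\F'_t$ contains $\phi^{-1}(\F_t)$ and is independent of $\phi^{-1}(\F)$ given $\phi^{-1}(\F_t)$. Hence, if $\phi\colon\Omega'\to\Omega^{\fp X}$ and $\psi\colon\Omega'\to\Omega^{\fp Y}$ are morphisms, then $(\phi,\psi)_\ast\P'$ is bicausal, and
\begin{equation}\label{eq:morph}
\AW_p(\fp X,\fp Y)\le\|\rho(X\circ\phi,Y\circ\psi)\|_{L^p(\P')}.
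\end{equation}

\section{The space of filtered processes}\label{sec:space}

This section establishes the metric properties of $\AW_p$ on an arbitrary path space.

\begin{proposition}\label{prop:complete}
Let $p\in[1,\infty]$. The infimum in \eqref{eq:AW} is attained, and $\AW_p$ induces a complete $[0,\infty]$-valued metric on $\FP$. If $\rho$ is given by a norm, then $\FP_p$ is geodesic.
\end{proposition}

By attainment, the relation $\AW_p=0$ does not depend on $p$. The set $\FP_p$ consists of the points at finite distance from the zero process. It is therefore open and closed in $\FP$, and it inherits all completeness and denseness statements.

\begin{lemma}[Gluing]\label{lem:glue}
Let $\Omega^1,\Omega^2,\dots$ be a finite or infinite sequence of bases, and let $\pi_n$ be a bicausal coupling of $\Omega^n$ and $\Omega^{n+1}$. Equip $\prod_n\Omega^n$ with the law of the Markov chain $(\omega_n)$ for which $(\omega_n,\omega_{n+1})\sim\pi_n$, and with the augmentation $(\G_t)$ of $(\bigvee_n\F^n_t)_t$. This is a basis, and each coordinate map is a morphism.
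\end{lemma}

\begin{proof}
The product is standard Borel, so only the last claim needs proof. Fix $t$ and $n\le m$, and let $V=V_1\cdots V_m$ with $V_k\in L^\infty(\F^k_t)$. By the Markov property,
\[
\E[V\mid\omega_n]=\E[V_1\cdots V_{n-1}\mid\omega_n]\;V_n\;\E[V_{n+1}\cdots V_m\mid\omega_n].
\]
By \eqref{eq:causal}, conditioning on $\omega_k$ maps $L^\infty(\F_t^{k\pm1})$ into $L^\infty(\F^k_t)$. Integrating out one coordinate at a time, starting from either end, shows that $\E[V\mid\omega_n]$ is $\F^n_t$-measurable. Thus $\E[UV]=\E[\E[U\mid\F^n_t]V]$ for $U\in L^\infty(\F^n)$. By the monotone class theorem, $\E[U\mid\bigvee_k\F^k_t]=\E[U\mid\F^n_t]$. Backward martingale convergence and the right-continuity of $(\F^n_t)$ allow us to replace $\bigvee_k\F^k_t$ by $\G_t$.
\end{proof}

The lemma applies in particular to the product coupling. By \eqref{eq:morph}, adjoining an independent basis does not change the class of a filtered process.

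\begin{proof}[Proof of Proposition \ref{prop:complete}]
Choose Polish topologies on $\Omega^{\fp X}$ and $\Omega^{\fp Y}$ which generate the given $\sigma$-algebras and make $X$ and $Y$ continuous. The set of couplings is weakly compact. On this set, $\pi\mapsto\E_\pi[UV]$ is continuous for $U\in L^\infty(\F^{\fp X})$ and $V\in L^\infty(\F^{\fp Y})$, because $U$ and $V$ can be approximated in $L^2$ of the marginals by bounded continuous functions. Condition \eqref{eq:causal} says that $\E_\pi[(U-\E[U\mid\F^{\fp X}_t])V]=0$ for all such $U$ and all $V\in L^\infty(\F^{\fp Y}_t)$. Hence $\cplbc(\fp X,\fp Y)$ is compact. The cost is lower semicontinuous by \ref{P1}; for $p=\infty$ it is the supremum of the costs for finite $p$. So the infimum is attained.

The triangle inequality follows from Lemma \ref{lem:glue} for three bases, \eqref{eq:morph} and Minkowski's inequality.

For completeness it suffices to consider a sequence with $\AW_p(\fp X^n,\fp X^{n+1})\le2^{-n}$. Glue optimal couplings by Lemma \ref{lem:glue}. On the glued basis $\sum_n\rho(X^n,X^{n+1})<\infty$ a.s. By \ref{P1} and \ref{P2}, $X^n$ converges a.s.\ in $\rho$ to an adapted $X$. The resulting filtered process satisfies $\AW_p(\fp X^n,\fp X)\le2^{1-n}$ by \eqref{eq:morph}.

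Finally, let $\rho$ be given by a norm and let $\fp X,\fp Y\in\FP_p$. On the basis glued from an optimal coupling, let $\fp X^\lambda$ have the path $(1-\lambda)X+\lambda Y$. By \eqref{eq:morph}, this curve joins the classes of $\fp X$ and $\fp Y$, and $\AW_p(\fp X^\lambda,\fp X^\kappa)\le|\lambda-\kappa|\AW_p(\fp X,\fp Y)$. The triangle inequality forces equality.
\end{proof}

\section{Denseness of plain processes}\label{sec:plain}

Fix a filtered process $\fp X$ with basis $(\Omega,\F,\P,(\F_t))$. We approximate it by changing the path and keeping the basis.

\begin{definition}[Generator]
An adapted random path $Y$ is a \emph{generator} if $\sigma_t(Y)=\F_t$ for all $t\in T^\circ$.
\end{definition}

A generator is a morphism onto the basis of the plain process $\Law(Y)$. Indeed, the defining identity holds for $t\in T^\circ$ because the $\sigma$-algebras coincide, and at $t=\max T$, if this exists, both sides equal $U\circ Y$. So \eqref{eq:morph} gives
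\begin{equation}\label{eq:gen}
\AW_p(\fp X,\Law(Y))\le\|\rho(X,Y)\|_{L^p}\quad\text{for every generator }Y.
\end{equation}

Let $\Ad(\fp X)$ be the set of adapted random paths $Y$ with $\rho(X,Y)\in L^\infty$, modulo a.s.\ equality, with the metric $\|\rho(Y,Y')\|_{L^\infty}$. It is complete by \ref{P1} and \ref{P2}, so its residual subsets are dense.

\subsection{Linear path spaces}

\begin{theorem}[Generic processes are generators]\label{thm:generic}
If $\X$ is a linear path space without silent times, then the generators are residual in $\Ad(\fp X)$.
\end{theorem}

We first reduce the theorem to the task of recording a single event. Call $(s,u)\in T^\circ\times T$ \emph{admissible} if either $s$ is isolated from the right and $u=s$, or $s$ is not isolated from the right and $u>s$. For such a pair, $A\in\F_s$ and $\delta>0$, set
\[
O(u,A,\delta):=\big\{Y\in\Ad(\fp X):\E|1_A-f(q_uY)|<\delta\text{ for some }f\in C_b(\X/\Nc_u)\big\}.
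\]

\begin{lemma}\label{lem:baire}
Let $\X$ be a linear path space, or $\Cc$ with a H\"older distance. If all the sets $O(u,A,\delta)$ are dense in $\Ad(\fp X)$, then the generators are residual.
\end{lemma}

\begin{proof}
The sets are open by dominated convergence. Let $T_0$ be a countable dense subset of $T$ which contains the countably many points isolated from the right. Suppose that $Y\in O(u,A,1/k)$ for all admissible $(s,u)\in T_0^2$, all $A\in\mathcal A_s$ and all $k\in\N$. Then, for these pairs, $\F_s$ lies in the completion of $Y^{-1}(\B_u)$. Hence $\F_s\subseteq\sigma_s(Y)$ for $s\in T_0\cap T^\circ$. Every other $t\in T^\circ$ is a decreasing limit of such $s$, so $\F_t\subseteq\sigma_t(Y)$ as well. The reverse inclusion holds because $Y$ is adapted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Fix an admissible pair $(s,u)$, $A\in\F_s$, $Y\in\Ad(\fp X)$ and $\delta,\varepsilon>0$. We construct $Y'\in O(u,A,\delta)$ with $\rho(Y,Y')\le\varepsilon$.

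\emph{Case 1: $u=s$.} Since $s$ is not silent, there is $h\in\Nc_{s-}\setminus\Nc_s$. Choose a continuous linear functional $\ell$ on $\X/\Nc_s$ with $\ell(q_sh)=1$, and $\eta>0$ such that $\rho(0,\lambda h)\le\varepsilon$ for $0\le\lambda\le2\eta$. Let $\lambda$ be the $[0,2\eta)$-valued random variable determined by
\[
\ell(q_sY)+\lambda\in\eta(1_A+2\Z).
\]
It is $\F_s$-measurable and $q_rh=0$ for $r<s$, so $Y':=Y+\lambda h$ is adapted. The function $f:=\sin^2(\pi\ell/(2\eta))$ satisfies $f(q_sY')=1_A$.

\emph{Case 2: $u>s$.} Choose $u=u_0>u_1>\dots>s$ in $T$. Since $u_k$ is not silent,
\[
\Nc_{u_{k+1}}\supseteq\Nc_{u_k-}\supsetneq\Nc_{u_{k-1}}\quad\text{for }k\ge1.
\]
Hence the closed subspace $\Nc_s/\Nc_u$ of $\X/\Nc_u$ has infinite dimension. Choose a compact set $K\subseteq\X/\Nc_u$ with $\P(q_uY\notin K)<\delta$. The image under $q_u$ of $\{h\in\Nc_s:\rho(0,h)<\varepsilon\}$ is a neighbourhood of $0$ in $\Nc_s/\Nc_u$. By Riesz's theorem it is not contained in the compact set $K-K$. Thus there is $h\in\Nc_s$ with $\rho(0,h)<\varepsilon$ such that $K$ and $K+q_uh$ are disjoint.

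The path $Y':=Y+1_Ah$ is adapted. Take a continuous $[0,1]$-valued $f$ which equals $0$ on $K$ and $1$ on $K+q_uh$. Then $f(q_uY')=1_A$ on $\{q_uY\in K\}$, so $Y'\in O(u,A,\delta)$.
\end{proof}

The next lemma supplies the lower bounds, here and in Section \ref{sec:holder}. Given a bicausal coupling, let $(\G_t)$ be the filtration from Lemma \ref{lem:glue}, and let $\G_{<t}$ be generated by the null sets and all $\G_s$ with $s<t$.

\begin{lemma}\label{lem:coin}
Let $\xi$ be a fair random sign which is $\F_t^{\fp X}$-measurable and independent of $\F^{\fp X}_s$ for each $s<t$. If $\pi\in\cplbc(\fp X,\fp Y)$ and $\F^{\fp Y}_t\subseteq\G_{<t}$, then $\xi$ is independent of $Y$ under $\pi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:glue}, $\E_\pi[\xi\mid\G_s]=\E[\xi\mid\F^{\fp X}_s]=0$ for $s<t$. Hence $\E_\pi[\xi\mid\G_{<t}]=0$. Bicausality now gives $\E_\pi[\xi\mid\F^{\fp Y}]=\E_\pi[\xi\mid\F^{\fp Y}_t]=0$, which for a fair sign means independence.
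\end{proof}

\subsection{C\`adl\`ag paths}\label{ssec:cadlag}

Let $T=[0,1]$. As $\Omega$ is standard Borel, we may give it a compact metrizable topology generating $\F$. Martingale regularization yields a c\`adl\`ag $\Pc(\Omega)$-valued version $Z$ of $Z_t=\P(\,\cdot\mid\F_t)$. Put $Z_{0-}:=Z_0$ and $\F_{0-}:=\F_0$. By optional and predictable stopping,
\begin{equation}\label{eq:Z}
Z_\theta=\P(\,\cdot\mid\F_\theta)\ \text{ for stopping times }\theta,\qquad
Z_{\theta-}=\P(\,\cdot\mid\F_{\theta-})\ \text{ for predictable }\theta.
\end{equation}

We also need an adapted way of rounding. For an adapted c\`adl\`ag $\R^m$-valued process $V$ and $\eta>0$, let $\tau_0:=0$ and $\tau_{j+1}:=\inf\{t>\tau_j:|V_t-V_{\tau_j}|>\eta\}$. Along each path only finitely many of these stopping times are finite. With the integer part taken coordinatewise, define
\[
(R_\eta V)_t:=\eta\lfloor V_{\tau_j}/\eta\rfloor\quad\text{for }\tau_j\le t<\tau_{j+1}.
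\]
This is an adapted c\`adl\`ag step process in $\eta\Z^m$, and $\|V-R_\eta V\|_\infty\le(1+\sqrt m)\eta$.

\begin{lemma}\label{lem:code}
There are an adapted c\`adl\`ag process $\Lambda$ with values in $[0,1/2]$ and a Borel map $\Phi$ such that, almost surely, $(t,Z_t)=\Phi(\Lambda_t)$ for all $t$. In particular $\F_t$ is the completion of $\sigma(\Lambda_t)$.
\end{lemma}

\begin{proof}
Let $(f_k)_{k\ge1}$ be dense in $C(\Omega)$, and put $V^0_t:=t$ and $V^k_t:=\int f_k\,dZ_t$. Enumerate as $(J^n)_{n\ge1}$ the indicator processes of the sets $\{R_{1/m}V^k=j/m\}$, where $k\ge0$, $m\ge1$, $j\in\Z$. They are adapted and c\`adl\`ag, hence so is $\Lambda:=\sum_n3^{-n}J^n$. The ternary digits of $\Lambda_t$ are the $J^n_t$. These determine all $(R_{1/m}V^k)_t$, then all $V^k_t$, and then $(t,Z_t)$, each time through a Borel map. The last claim holds because $1_A=Z_t(A)$ a.s.\ for Borel sets $A\in\F_t$.
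\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Proposition \ref{prop:complete}, it remains to decide whether the laws are dense.

(i) If no time is silent, they are dense by Theorem \ref{thm:generic} and \eqref{eq:gen}.

Conversely, let $t$ be silent. Then $\Nc_{t-}=\Nc_u$, where either $u>t$, or $u=t$ is isolated from the right. The maps $q_s$, with $s$ in a countable cofinal subset of $T\cap(-\infty,t)$, induce a continuous injection on $\X/\Nc_u$. By the Lusin--Souslin theorem, $\B_u=\bigvee_{s<t}\B_s$; if $t=\min T$, both sides are trivial. Hence $\F_t^{\fp Y}\subseteq\G_{<t}$ for every bicausal coupling with a plain process $\fp Y$.

Take $0\ne h\in\Nc_t$ and a fair sign $\xi$. Let $\fp X$ have the path $\xi h$ and the filtration which is trivial before $t$ and equals $\sigma(\xi)$ from $t$ on. By Lemma \ref{lem:coin}, every bicausal coupling with a plain $\fp Y$ satisfies
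\[
\E_\pi[\rho(X,Y)]=\tfrac12\E[\rho(h,Y)+\rho(-h,Y)]\ge\tfrac12\rho(h,-h)>0.
\]

(ii) With $\Lambda$ from Lemma \ref{lem:code}, put
\begin{equation}\label{eq:cadlag}
Y:=R_\eta X+\eta\Lambda e_1.
\end{equation}
Then $\Lambda_t$ is the fractional part of $Y^1_t/\eta$, so $Y$ is a generator. Since $\|X-Y\|_\infty\le(2+\sqrt d)\eta$, the claim follows from \eqref{eq:gen}.
\end{proof}

\subsection{Martingales}

\begin{proposition}\label{prop:semimart}
Let $X$ be a semimartingale with paths in $\Cc$ or $\Dc$, and let $\varepsilon>0$. After an independent real Brownian motion $W$ is adjoined to the basis, there is a predictable process $H$ with $0\le H^2\le\varepsilon$ such that $Y:=X+e_1\int_0^\cdot H\,dW$ is a generator.
\end{proposition}

\begin{proof}
On the enlarged basis $X$ remains a semimartingale, and $[X^1,W]=0$ by independence. Let $\Lambda$ be given by Lemma \ref{lem:code} for the enlarged basis. Let $a$ be a finite predictable version of the Lebesgue derivative of $t\mapsto[X^1]_t$. Define $H_t\in[0,\sqrt\varepsilon)$ by
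\[
a_t+H_t^2\in\varepsilon(\Lambda_{t-}+\Z).
\]
Then $[Y^1]=[X^1]+\int_0^\cdot H_t^2\,dt$. Almost surely, the fractional part of $\varepsilon^{-1}\frac d{dt}[Y^1]_t$ therefore equals $\Lambda_t$ for almost every $t$. Since $[Y^1]$ is adapted to $(\sigma_t(Y))$, so is $\int_0^\cdot\Lambda_r\,dr$. Taking right derivatives shows that $\Lambda_t$ is $\sigma_t(Y)$-measurable for $t<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mart}]
Let $\fp X,\fp Y\in\FP_p$, where $\fp Y$ is a martingale, and let $s<t$. Under a bicausal coupling, Lemma \ref{lem:glue} gives
\[
\E[X_t-X_s\mid\F^{\fp X}_s]=\E_\pi[(X_t-Y_t)-(X_s-Y_s)\mid\G_s].
\]
The left side thus has $L^1$-norm at most $2\AW_p(\fp X,\fp Y)$. So the martingales form a closed, hence complete, subset of $\FP_p$.

If $\fp X$ is a martingale, then so is the generator $Y$ of Proposition \ref{prop:semimart}. By \eqref{eq:gen} and the Burkholder--Davis--Gundy inequality, $\AW_p(\fp X,\Law(Y))\le c_p\sqrt\varepsilon$.
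\end{proof}

\section{Denseness of Markov processes}\label{sec:markov}

A generator stores the information in its past. To obtain a Markov process we store it in the present position. Throughout this section $T=[0,1]$ and $\rho$ is the uniform metric. The \emph{state} of a process $Y$ is either $S_t:=Y_t$ or $S_t:=(t,Y_t)$.

\subsection{A criterion for the Markov property}

Let $Z$ be the measure-valued process of Section \ref{ssec:cadlag}.

\begin{lemma}\label{lem:markov}
Let $Y$ be adapted, with state $S$, and let $\Phi$ be a Borel map into $[0,1]\times\Pc(\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item If, almost surely, $(t,Z_t)=\Phi(S_t)$ for all $t$, then $\Law(Y)$ is strong Markov.
\item If $Y$ is continuous and, almost surely, $(t,Z_{t-})=\Phi(S_t)$ for all $t$, then $\Law(Y)$ is strong Markov.
\item If $Y$ is continuous and, for each $t$, $(t,Z_{t-})=\Phi(S_t)$ almost surely, then $\Law(Y)$ is Markov.
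\end{enumerate}
In each case $Y$ is a generator, and the kernels are homogeneous if $S=Y$.
\end{lemma}

\begin{proof}
In each case $\F_s$ lies in the completion of $\sigma(Y_t)$ whenever $s<t$. So $Y$ is a generator. For a state $z$ with $\Phi(z)=(t,m)$, define $P_u(z;\cdot)$ as the law of $Y_{(t+u)\wedge1}$ under $m$. This is a Borel kernel. Let $\tau\le1$ be a $(\B_t)$-stopping time and put $\theta:=\tau(Y)$.

In case (i), \eqref{eq:Z} and the $\F_\theta$-measurability of $\theta$ give
\[
\P(Y_{(\theta+u)\wedge1}\in\cdot\mid\F_\theta)=P_u(S_\theta;\cdot).
\]
Since $\sigma(S_\theta)\subseteq Y^{-1}(\B_\tau)\subseteq\F_\theta$, this implies \eqref{eq:markov}.

In case (ii), the $\Cc$-valued process $t\mapsto Y_{\cdot\wedge t}$ is continuous and adapted, hence predictable. By Galmarino's test, $\theta\le t$ if and only if $\tau(Y_{\cdot\wedge t})\le t$, and $1_B(Y)=1_B(Y_{\cdot\wedge\theta})$ for $B\in\B_\tau$. Thus $\theta$ is predictable and $Y^{-1}(\B_\tau)\subseteq\F_{\theta-}$. The argument for (i) now applies with $Z_{\theta-}$ and $\F_{\theta-}$. Case (iii) is the same argument for constant $\tau$.
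\end{proof}

\subsection{Embedding the predictable $\sigma$-algebra}

\begin{theorem}\label{thm:embedding}
Let $\fp X$ have paths in $\Cc$, and consider one of the following settings.
\begin{enumerate}[label=(\alph*)]
\item $d\ge1$, $S_t=Y_t$, and $\F_0$ is atomless. A subset of $\Omega\times[0,1]$ is called negligible if its section at each time is null.
\item $d\ge2$, $S_t=(t,Y_t)$, and negligible means evanescent.
\item $d\ge3$, $S_t=Y_t$, and negligible means evanescent.
\end{enumerate}
Then the following holds for a residual set of $Y\in\Ad(\fp X)$: every predictable set coincides, up to a negligible set, with $\{(\omega,t):S_t(\omega)\in B\}$ for some Borel set $B$.
\end{theorem}

The idea is to move the process onto a fine grid, and to record an event by switching to a shifted grid which does not meet the first one. The next lemma performs the first step.

\begin{lemma}\label{lem:grid}
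Let $Y$ be continuous and adapted, and let $\eta,\delta>0$. Let $I_1,\dots,I_d\subseteq(0,1)$ be non-empty open intervals with $\F_0$-measurable endpoints. Then there are $n\in\N$, an event $G$ with $\P(G)\ge1-\delta/2$, and a continuous adapted $\hat Y$ with $\|\hat Y-Y\|_\infty\le2\eta\sqrt d$, such that on $G$
\[
\hat Y^i_t\in\eta\Z\quad\text{for all $i$ and all $t$ with }nt\notin I_i+\Z.
\]
\end{lemma}

\begin{proof}
Let $G$ be the event that $|Y_t-Y_s|\le\eta$ whenever $|t-s|\le2/n$, with $n$ so large that $\P(G)\ge1-\delta/2$. Put $g_k:=\eta\lfloor Y_{k/n}/\eta\rfloor$ and $g_{-1}:=g_0$. Let $\psi_i\colon[0,1]\to[0,1]$ be the continuous function which is $0$ to the left of $I_i$, affine on $I_i$, and $1$ to the right of $I_i$. Define
\[
\tilde Y^i_t:=g^i_{k-1}+\psi_i(nt-k)\,(g^i_k-g^i_{k-1})\quad\text{for }k\le nt\le k+1.
\]
This process is continuous and adapted, and $\tilde Y^i_t\in\eta\Z$ if $nt\notin I_i+\Z$. On $G$ we have $|\tilde Y^i_t-Y^i_t|\le2\eta$ for all $i$ and $t$. Hence
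\[
\hat Y^i:=Y^i+\max\{-2\eta,\min\{\tilde Y^i-Y^i,2\eta\}\}
\]
agrees with $\tilde Y^i$ on $G$ and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Let $\chi$ be a continuous adapted $[0,1]$-valued process and let $\delta\in(0,1)$. For $Y\in\Ad(\fp X)$ and closed sets $K_0,K_1$ of states, consider the events
\[
E_t:=\{\chi_t=0,\ S_t\notin K_0\}\cup\{\chi_t=1,\ S_t\notin K_1\}.
\]
Let $O(\chi,\delta)$ be the set of those $Y$ for which $K_0$ and $K_1$ can be chosen at positive distance from each other and with
\[
\sup_t\P(E_t)\le\delta\ \text{ in setting (a)},\qquad
\P\Big(\bigcup_tE_t\Big)\le\delta\ \text{ in settings (b) and (c)}.
\]
The union is measurable for the completion of $\F$, being the projection of a measurable set. The set $O(\chi,\delta)$ is open, since $K_0$ and $K_1$ may be replaced by small closed neighbourhoods.

\emph{Claim}: $O(\chi,\delta)$ is dense.

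Given $Y\in\Ad(\fp X)$ and $\eta>0$, apply Lemma \ref{lem:grid} with intervals to be specified, and put
\[
Y':=\hat Y+\chi v,\qquad v:=\tfrac\eta2(1,\dots,1).
\]
Then $\|Y'-Y\|_\infty\le3\eta\sqrt d$. We shall choose a closed set $K_0$ and let $K_1$ be its translate by $v$ in the space variable. The event $E_t$ for $Y'$ can then occur only if the state of $\hat Y$ at time $t$ lies outside $K_0$.

In setting (a), let $U$ be $\F_0$-measurable and uniform on $[0,1/2]$. Take $I_i:=(U,U+\delta/4)$ for all $i$, and $K_0:=\eta\Z^d$. For each $t$ we have $\P(nt\in I_1+\Z)\le\delta/2$, and so $\P(E_t)\le\delta$.

In settings (b) and (c), take $I_i:=(\frac{2i-1}{2d+1},\frac{2i}{2d+1})$. The sets $\bar I_i+\Z$ have mutual distances at least $1/(2d+1)$. In setting (b) let
\[
K_0:=\{(t,x):\text{for every }i,\ x^i\in\eta\Z\text{ or }nt\in\bar I_i+\Z\}.
\]
Suppose that $(t,x)\in K_0$, $(t',x')\in K_1$ and $n|t-t'|<1/(2d+1)$. At most one of the sets $\bar I_i+\Z$ meets $\{nt,nt'\}$. As $d\ge2$, there is an index $i$ with $x^i\in\eta\Z$ and $(x')^i\in\eta\Z+\eta/2$. So $K_0$ and $K_1$ have positive distance.

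In setting (c), let $K_0$ be the set of points with at most one coordinate outside $\eta\Z$. Let $x\in K_0$ and $x'\in K_1$. Each has at most one exceptional coordinate. As $d\ge3$, there is again an index $i$ with $x^i\in\eta\Z$ and $(x')^i\in\eta\Z+\eta/2$. So $K_0$ and $K_1$ have distance at least $\eta/2$.

In both (b) and (c), the state of $\hat Y$ stays in $K_0$ at all times on the event $G$. This proves the claim.

We apply the claim to the countably many processes
\[
\chi^A_t:=1_A\quad(A\in\mathcal A_0),\qquad
\chi^{s,A,k}_t:=1_A\min\{k(t-s)^+,1\}\quad(s\in\mathbb Q\cap[0,1),\ A\in\mathcal A_s,\ k\in\N).
\]
The set of $Y$ which lie in $O(\chi,2^{-j})$ for all these $\chi$ and all $j\ge1$ is residual. Fix such a $Y$. Let $K^j_0,K^j_1$ be the sets belonging to $\chi$ and $j$, and put $B(\chi):=\liminf_jK_1^j$. By the Borel--Cantelli lemma, outside a negligible set,
\[
\chi_t=1\ \Longrightarrow\ S_t\in B(\chi),\qquad\chi_t=0\ \Longrightarrow\ S_t\notin B(\chi).
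\]
Consequently, up to negligible sets,
\[
A\times[0,1]=\{S\in B(\chi^A)\},\qquad A\times(s,1]=\Big\{S\in\bigcup_kB(\chi^{s,A,k})\Big\}.
\]
The sets which agree with some $\{S\in B\}$ up to a negligible set form a $\sigma$-algebra. It contains the evanescent sets and the rectangles just displayed. It therefore contains $A\times[0,1]$ for all $A\in\F_0$, and $A\times(s,1]$ for all rational $s$ and $A\in\F_s$. These sets generate the predictable $\sigma$-algebra.
\end{proof}

\subsection{Obstructions in dimensions one and two}

Put $v_1:=1$, $v_2:=-1$ if $d=1$, and $v_i:=e_i$ if $d=2$. The path $\gamma^i_t:=\min\{4t-1,1\}\,v_i$ runs from $-v_i$ to $v_i$ during $[0,1/2]$ and then rests. Let $\Gamma_i\subseteq\Cc$ be the open ball of radius $1/4$ around $\gamma^i$.

\begin{proposition}\label{prop:obstruction}
Let $\mu\in\Pc(\Cc)$ satisfy $\mu(\Gamma_i)>1/3$ for $i=1,2$. If $d=1$, then $\mu$ is not strong Markov. If $d=2$, then $\mu$ is not homogeneous strong Markov.
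\end{proposition}

\begin{proof}
Assume the contrary. Use the state $S_t=(t,X_t)$ if $d=1$ and $S_t=X_t$ if $d=2$, so that in both cases the kernels are functions of the state. Let $R(x):=\{S_t(x):t\le1/2\}$.

First note that
\begin{equation}\label{eq:cross}
R(x)\cap R(y)\ne\emptyset\quad\text{for all }x\in\Gamma_1,\ y\in\Gamma_2.
\end{equation}
For $d=1$ this is the intermediate value theorem. For $d=2$, consider $(s,t)\mapsto x_s-y_t$ on $[0,1/2]^2$. Its first coordinate is negative for $s=0$ and positive for $s=1/2$. Its second coordinate is positive for $t=0$ and negative for $t=1/2$. By the Poincar\'e--Miranda theorem it has a zero.

Let $V$ be the open ball of radius $1/4$ around $v_1$, and let $g(z):=P_{1/2}(z;V)$. Partition the states into $B_1:=\{g\le1/2\}$ and $B_2:=\{g>1/2\}$. There is $i$ such that $R(x)$ meets $B_i$ for every $x\in\Gamma_i$. Otherwise we would find $x\in\Gamma_1$ and $y\in\Gamma_2$ with $R(x)\subseteq B_2$ and $R(y)\subseteq B_1$, contrary to \eqref{eq:cross}.

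Fix this $i$. The Jankov--von Neumann theorem gives a universally measurable selection $z(x)\in R(x)\cap B_i$ on $\Gamma_i$. By inner regularity of the image of $\mu|_{\Gamma_i}$ under $z$, there is a compact $K\subseteq B_i$ with $\mu(\Gamma_i\cap\{z\in K\})>1/3$. Define
\[
\tau:=\inf\{t:S_t\in K\}\wedge\tfrac12,\qquad E:=\{|X_0+v_i|<1/4,\ S_\tau\in K\}.
\]
Then $\tau$ is a $(\B_t)$-stopping time, $E\in\B_\tau$, and $\mu(E\cap\Gamma_i)>1/3$.

We have $X_{\tau+1/2}\in V$ on $\Gamma_1$ and $X_{\tau+1/2}\notin V$ on $\Gamma_2$. By \eqref{eq:markov}, $\mu(E\cap\Gamma_i)$ is thus at most $\int_Eg(S_\tau)\,d\mu$ if $i=1$, and at most $\int_E(1-g(S_\tau))\,d\mu$ if $i=2$. In both cases it is at most $\mu(E)/2$. Since $E$ does not meet $\Gamma_{3-i}$, we obtain the contradiction
\[
\tfrac13<\mu(E\cap\Gamma_i)\le\mu(E\setminus\Gamma_i)\le1-\mu(\Gamma_1)-\mu(\Gamma_2)<\tfrac13.\qedhere
\]
\end{proof}

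\begin{proof}[Proof of Theorem \ref{thm:markov}]
The process \eqref{eq:cadlag} satisfies the hypothesis of Lemma \ref{lem:markov}(i) with $S=Y$. This gives (i).

For the denseness statements in (ii), (iii) and (iv), apply Theorem \ref{thm:embedding} in the settings (a), (b) and (c), respectively. In setting (a), first adjoin an independent uniform variable to $\F_0$. We obtain $Y$, as close to $X$ in $\Ad(\fp X)$ as we wish, with the property stated there. The process $(t,Z_{t-})$ is predictable and takes values in a standard Borel space. Embedding that space in $\{0,1\}^{\N}$ and treating each coordinate separately, we find a Borel map $\Phi$ with $(t,Z_{t-})=\Phi(S_t)$ outside a negligible set. Now use Lemma \ref{lem:markov} and \eqref{eq:gen}.

The laws in Proposition \ref{prop:obstruction} form a weak neighbourhood of $\frac12(\delta_{\gamma^1}+\delta_{\gamma^2})$. Since $\AW_p$-convergence implies weak convergence, denseness fails in the remaining dimensions.
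\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:markov}(i) gives \eqref{eq:markov} for the augmented filtration and all its stopping times. This stronger form thus holds in Theorem \ref{thm:markov}(i). It also holds for the approximations in (iii) and (iv) if all martingales on the basis of $\fp X$ are continuous, for then $Z_{t-}=Z_t$. It cannot be required for general $\fp X$ on $\Cc$. A continuous process which is Markov for its augmented filtration has $\F_{1/2}=\F_{1/2-}$. By Lemma \ref{lem:coin}, such processes do not approximate the law of $\xi(t-1/2)^+e_1$, where $\xi$ is a fair sign.
\end{remark}

\section{The critical H\"older exponent}\label{sec:holder}

We finally prove Theorem \ref{thm:holder}. An oscillation of frequency $n$ with bounded $\frac12$-H\"older norm can have amplitude $n^{-1/2}$. This is just too large to be masked by a continuous process, whose Fourier coefficients are square summable.

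\begin{proposition}\label{prop:holder.pos}
For the $\alpha$-H\"older distance on $\Cc$ with $\alpha\le1/2$, the generators are residual in $\Ad(\fp X)$ for every $\fp X$.
\end{proposition}

\begin{proof}
We verify the hypothesis of Lemma \ref{lem:baire}. Fix $s<u$, $A\in\F_s$, $Y\in\Ad(\fp X)$ and $\delta,\varepsilon>0$. Put
\[
\varphi_n(r):=\sin\Big(n\pi\frac{r-s}{u-s}\Big)1_{[s,u]}(r),\qquad
\ell_n(x):=\frac2{u-s}\int_s^ux^1_r\,\varphi_n(r)\,dr.
\]
Then $\ell_n(\varphi_ne_1)=1$, and $\sum_n\ell_n(x)^2\le2\|x\|_\infty^2$ by Bessel's inequality. The function $\varphi_n$ is bounded by $1$ and has Lipschitz constant $n\pi/(u-s)$. Hence $\|\varphi_ne_1\|_\alpha\le\|\varphi_ne_1\|_{1/2}\le c\sqrt n$, where $c:=\sqrt{2\pi/(u-s)}$.

Choose $M$ such that $G:=\{\|Y\|_\infty\le M\}$ has probability greater than $1-\delta/2$. Since $\sum_n\E[\ell_n(Y)^21_G]<\infty$, there is $n$ with $n\,\E[\ell_n(Y)^21_G]<(\varepsilon\delta/2)^2$. The path
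\[
Y':=Y+\varepsilon n^{-1/2}1_A\,\varphi_ne_1
\]
is adapted and satisfies $\|Y'-Y\|_\alpha\le c\varepsilon$. Let $f$ be the function $\sqrt n\,\ell_n/\varepsilon$ truncated to $[0,1]$. It is a continuous function of the path on $[0,u]$, and
\[
\E|1_A-f(Y')|\le\P(G^c)+\varepsilon^{-1}\sqrt n\,\E[|\ell_n(Y)|1_G]<\delta.\qedhere
\]
\end{proof}

Beyond the exponent $1/2$, a fractional noise absorbs every admissible perturbation into a change of measure. Write
\[
(I^\beta v)_t:=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}v_s\,ds.
\]
We use the following classical fact \cite[Section 13]{SKM}. If $0<\beta<\alpha\le1$, $h_0=0$ and $\|h\|_\alpha<\infty$, then $h=I^\beta v$ for the bounded function
\begin{equation}\label{eq:marchaud}
v_t=\frac1{\Gamma(1-\beta)}\Big(\frac{h_t}{t^\beta}+\beta\int_0^t\frac{h_t-h_s}{(t-s)^{1+\beta}}\,ds\Big).
\end{equation}

\begin{proposition}\label{prop:holder.neg}
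Let $\rho$ be the $\alpha$-H\"older distance with $\alpha>1/2$, or the Cameron--Martin distance. There is a filtered process $\fp X$ with $\AW_1(\fp X,\mu)\ge1/2$ for all $\mu\in\Pc(\Cc)$.
\end{proposition}

\begin{proof}
Choose $\beta\in(1/2,\alpha)$ in the H\"older case, and put $\beta:=1$ in the Cameron--Martin case. Let $W$ be a $d$-dimensional Brownian motion and let $\xi$ be an independent fair sign. Let the filtration of $\fp X$ be the augmentation of that generated by $(W_t,\xi1_{\{t\ge1/2\}})$, and set
\[
X_t:=L_t+\xi\,(t-\tfrac12)^+e_1,\qquad L_t:=\frac1{\Gamma(\beta)}\int_0^t(t-s)^{\beta-1}\,dW_s.
\]
The process $L$ has a continuous version because $\beta>1/2$. By the stochastic Fubini theorem and integration by parts, $I^1L=I^\beta W$.

Let $\fp Y$ be plain and let $\pi\in\cplbc(\fp X,\fp Y)$. We may assume that $\E_\pi[\rho(X,Y)]<\infty$. By Lemma \ref{lem:glue}, $W$ is a Brownian motion for the joint filtration $(\G_t)$. The process $h:=Y-Y_0-L$ is $(\G_t)$-adapted, starts at $0$, and satisfies $\rho(0,h)<\infty$ a.s. Hence $h=I^\beta v$ for a progressive process $v$ with $\int_0^1|v_t|^2dt<\infty$ a.s.: take \eqref{eq:marchaud}, or $v=\dot h$ if $\beta=1$. Put $\tilde W:=W+I^1v$. Then
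\[
I^1(Y-Y_0)=I^\beta W+I^1I^\beta v=I^\beta\tilde W,
\]
so $Y$ is adapted to the completed filtration generated by $(Y_0,\tilde W)$.

\emph{Claim}: $\Law(Y_0,\tilde W)$ is absolutely continuous with respect to $\Law(Y_0)\otimes\Law(W)$.

Let $\tau_k:=\inf\{t:\int_0^t|v_r|^2dr\ge k\}\wedge1$. By Girsanov's theorem there is a measure equivalent to $\pi$, and equal to $\pi$ on $\G_0$, under which $W+\int_0^{\cdot\wedge\tau_k}v_r\,dr$ is a $(\G_t)$-Brownian motion, hence independent of $Y_0$. This process equals $\tilde W$ on $\{\tau_k=1\}$. So if $N$ is null for the product measure, then $\pi((Y_0,\tilde W)\in N,\ \tau_k=1)=0$. Since $\pi(\tau_k=1)\to1$, the claim follows.

Under the product measure, the augmented filtration is that of a Brownian motion enlarged by an independent initial variable. Each of its events at time $1/2$ therefore agrees a.s.\ with an event generated by the initial variable and the path strictly before $1/2$. By the claim, the same is true for $(Y_0,\tilde W)$ under $\pi$. Hence $\F^{\fp Y}_{1/2}\subseteq\G_{<1/2}$.

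By Lemma \ref{lem:coin}, $\xi$ is independent of $Y$. Since $\rho(X,Y)\ge|X_1-Y_1|$, the variable $Y_1$ is integrable, and
\[
\E_\pi[\rho(X,Y)]\ge\E_\pi[\xi(X^1_1-Y^1_1)]=\E[\xi X_1^1]=\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
The space $\FP$ is complete by Proposition \ref{prop:complete}. For $\alpha\le1/2$ the laws are dense by Proposition \ref{prop:holder.pos} and \eqref{eq:gen}. In the other cases they are not, by Proposition \ref{prop:holder.neg} and the inequality $\AW_p\ge\AW_1$.
\end{proof}

\end{document}
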